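# A short proof of Diverio's theorems on jet bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diverio proved a dichotomy on the bigness of the tautological line bundles on the Demailly–Semple tower of a surface of general type. His proof uses Kähler–Einstein metrics, holomorphic Morse inequalities and the Bogomolov–Miyaoka–Yau inequality. We prove a stronger statement from Riemann–Roch, Serre duality and Kodaira's lemma, without Bogomolov's vanishing theorem or semistability. We also give a short, independent proof of his asymptotic curvature theorem.

## 1. Introduction

Let $X$ be a compact complex manifold and $V\subset T_X$ a holomorphic subbundle. The Demailly–Semple tower is defined by $(X_0,V_0)=(X,V)$ and
$$\pi_k:X_k=P(V_{k-1})\to X_{k-1},\qquad V_k=(d\pi_k)^{-1}\mathcal O_{X_k}(-1),$$
where $P$ denotes the bundle of lines. Except in §3, $X$ is a smooth projective surface and $V=T_X$, so $\dim X_k=k+2$.

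We write line bundles on the tower additively and omit pullbacks. Put $\Omega=T_X^*$, $K=\det\Omega$ and $u_k=\mathcal O_{X_k}(1)$. For $\mathbf a=(a_1,\dots,a_k)$ put $L(\mathbf a)=\sum a_ju_j$ and $|\mathbf a|=\sum a_j$. Let $F_k,G_k$ be the polynomials, independent of $X$, such that
$$L(\mathbf a)^{k+2}=F_k(\mathbf a)\,c_1(X)^2-G_k(\mathbf a)\,c_2(X).$$
Set
$$\mathfrak N_k=\Big\{\mathbf a\in\mathbb R^k:\ a_j\ge 2\sum_{l>j}a_l\ \text{ for }1\le j\le k\Big\},$$
$$m_k=\sup_{\mathbf a\in\mathfrak N_k,\ G_k(\mathbf a)\ne0}\frac{F_k(\mathbf a)}{G_k(\mathbf a)},\qquad m_\infty=\sup_k m_k .$$
If $X$ is of general type, $\widehat X$ denotes its minimal model. Recall that $c_1(\widehat X)^2>0$.

**Theorem** (Diverio [Div, Theorem 1.2]). *At least one of the following holds.*

**(I)** *There is a $k_0$ such that $u_{k_0}$ is big for every surface of general type.*

**(II)** *The sequence $(m_k)$ is positive and non-decreasing. For every surface $X$ of general type with $m_\infty>c_2(\widehat X)/c_1(\widehat X)^2$, some $u_k$ is big.*

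### Previous proofs

Diverio first computes the asymptotic curvature of certain metrics on the tower [Div, Theorem 1.1]. He applies this to Kähler–Einstein metrics and their Monge–Ampère approximations, estimates the eigenvalues, and uses holomorphic Morse inequalities. He obtains the signs of $F_k$ and $G_k$ from compact ball quotients and the Bogomolov–Miyaoka–Yau inequality, and only under the assumption that (I) fails.

The algebraic approach computes an Euler characteristic and removes $H^2$ by Bogomolov's vanishing theorem [Bog] or by semistability of $T_X$.

* Green and Griffiths [GG] do this for non-invariant jet differentials. Their result yields (I) when combined with Demailly's passage to invariant differentials [Dem11] and Noether's inequality.
* Demailly [Dem97] does it for invariant differentials of order 2. Recent work such as [HHMX] still uses Bogomolov's theorem at this step.
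* Sun [Sun] treats orders 3 and 4 on surfaces in $\mathbb P^3$, using filtrations of direct images and semistability.

The existence theorems in all dimensions, due to Demailly [Dem11] and Cadorel [Cad], use holomorphic or algebraic Morse inequalities and are considerably longer.

### What is new

**Theorem A.** *We have $1=m_1\le m_2\le\cdots$. If $X$ is of general type and $m_k>c_2(\widehat X)/c_1(\widehat X)^2$, then $u_k$ is big. In particular, (II) holds unconditionally.*

This implies Diverio's theorem, and §2 is the entire proof. It rests on two observations.

1. The vanishing of $H^2$ is needed only when $u_k$ is *not* big. In that case it follows from Serre duality in a few lines.
2. The cones $\mathfrak N_k$ are preserved when one pushes forward down the tower. This expresses $F_k$ and $G_k$ as integrals of non-negative functions.

The first observation extends the classical use of $T_X\cong\Omega\otimes K^{-1}$ to compare $h^2$ with $h^0$ for symmetric differentials (cf. [Des]). The filtration behind the second is the one used in low order in [Dem97, Sun].

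Section 3 reproves Diverio's curvature theorem, which Theorem A no longer needs. Section 4 gives two complements. We show that $m_\infty\le 9/5$, whereas [Div, §7.2] leaves open whether $m_\infty$ is finite. We also remove Bogomolov's theorem from the proof of (I).

## 2. Proof of Theorem A

Write $M\succeq M'$ if $M-M'$ has a nonzero section. Kodaira's lemma [Laz, §2.2] says that if $M$ is big and $A$ is any line bundle, then $NM\succeq A$ for some $N\ge1$.

For $p\ge0$ we have $(\pi_k)_*(pu_k)=S^pV_{k-1}^*$, with no higher direct images. The definition of $V_k$ gives an exact sequence
$$0\to u_k\to V_k^*\to\Omega_{X_k/X_{k-1}}\to0. \tag{1}$$
The Euler sequence gives $\Omega_{X_k/X_{k-1}}=\det V_{k-1}^*-2u_k$. Hence $\det V_k^*=\det V_{k-1}^*-u_k$, and
$$\Omega_{X_k/X_{k-1}}=K-u_1-\dots-u_{k-1}-2u_k. \tag{2}$$
The composite $u_j\to V_j^*\to u_{j+1}$ on $X_{j+1}$ is nonzero, so
$$u_k\succeq u_{k-1}\succeq\dots\succeq u_1. \tag{3}$$

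### 2.1. Bigness or vanishing

**Lemma 1.** *Let $X$ be of general type, and let $k\ge1$ and $p\ge0$.*

*(a) If $pu_k\succeq nK$ for some $n\ge1$, then $u_k$ is big.*

*(b) If $u_k$ is not big, then $H^2(X,S^p\Omega\otimes K^q)=0$ whenever $p+q\ge2$.*

*Proof.* (a) Being a tower of projective bundles, $X_k$ carries an ample line bundle $A+L(\mathbf e)$, with $A$ pulled back from $X$ and all $e_j>0$. Since $K$ is big, $NnK\succeq A$ for some $N\ge1$. By (3), $(Np+|\mathbf e|)u_k\succeq A+L(\mathbf e)$. So $u_k$ is big.

(b) Put $n=p+q-1\ge1$. Since $T_X\cong\Omega\otimes K^{-1}$, the Serre dual of this $H^2$ is
$$H^0(X,S^p\Omega\otimes K^{-n})=H^0(X_1,pu_1-nK).$$
If it were nonzero, then $pu_k\succeq pu_1\succeq nK$, and $u_k$ would be big by (a). ∎

### 2.2. Pushing forward

For $k\ge2$, $\mathbf a\in\mathfrak N_k$ and $0\le t\le a_k$, put
$$\mathbf a[t]=(a_1-t,\ \dots,\ a_{k-2}-t,\ a_{k-1}+a_k-3t).$$
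Then $\mathbf a[t]\in\mathfrak N_{k-1}$. Indeed, its last coordinate is at least $a_{k-1}-2a_k\ge0$. Each other coordinate drops by $t$, while the sum of the coordinates after it drops by at least $3t$. (The cases $t=0$ and $t=a_k$ also occur in the eigenvalue estimates of [Div, §7.1].)

Iterate this operation with parameters $t_k,t_{k-1},\dots,t_2$. The step with parameter $t_l$ lowers the sum of the coordinates of index $\ge j$ by $(l-j+2)t_l$, for each $j<l$. So on reaching $\mathfrak N_j$, the last coordinate is
$$b_j=\sum_{l\ge j}a_l-\sum_{l>j}(l-j+2)t_l\ \ge0 .$$
The allowed parameters form the polytope
$$\Delta(\mathbf a)=\{(t_2,\dots,t_k):\ 0\le t_j\le b_j\text{ for }2\le j\le k\}.$$
For $k=1$ this is a point, to which we give mass 1. On $\Delta(\mathbf a)$ define
$$p=b_1=|\mathbf a|-\sum_{l\ge2}(l+1)t_l,\qquad q=\sum_{l\ge2}t_l .$$
These functions satisfy
$$p\ge0,\qquad q\ge0,\qquad (k+1)(p+q)\ge|\mathbf a|. \tag{4}$$

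Let $\pi:X_k\to X$ be the projection.

**Lemma 2.** *For $\mathbf a\in\mathfrak N_k\cap\mathbb Z^k$ we have $R^i\pi_*L(\mathbf a)=0$ for $i>0$. Moreover, $\pi_*L(\mathbf a)$ has a filtration whose quotients are the bundles $S^p\Omega\otimes K^q$, one for each lattice point of $\Delta(\mathbf a)$.*

*Proof.* This is clear for $k=1$. For $k\ge2$,
$$(\pi_k)_*L(\mathbf a)=S^{a_k}V_{k-1}^*\otimes L(a_1,\dots,a_{k-1}),$$
with no higher direct images. By (1) and (2), this bundle has a filtration whose quotients are the line bundles
$$(a_k-t)u_{k-1}+t\,\Omega_{X_{k-1}/X_{k-2}}+L(a_1,\dots,a_{k-1})=L(\mathbf a[t])+tK,$$
for $t=0,\dots,a_k$. By induction, these have no higher direct images on $X$, so the filtration remains exact when pushed forward to $X$. Refine it by the filtrations given by the induction hypothesis. ∎

### 2.3. The numbers $m_k$

On $X_1$ we have $u_1^2=Ku_1-c_2$. Thus $u_1^3=c_1^2-c_2$ and $u_1^2K=u_1K^2=c_1^2$. Riemann–Roch on $X_1$ gives, for $p,q\ge0$,
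$$\chi(X,S^p\Omega\otimes K^q)=\tfrac16\Big[\big(p^3+3pq(p+q)\big)c_1^2-p^3c_2\Big]+O\big((1+p+q)^2\big).$$
Sum this over the lattice points of $\Delta(m\mathbf a)=m\Delta(\mathbf a)$. By Lemma 2, the sum is
$$\chi(X_k,mL(\mathbf a))=\frac{L(\mathbf a)^{k+2}}{(k+2)!}\,m^{k+2}+O(m^{k+1}). \tag{5}$$
Divide by $m^{k+2}$ and let $m\to\infty$. The Riemann sums converge to integrals. The resulting identity holds for every projective surface, so we may compare the coefficients of $c_1^2$ and $c_2$:
$$G_k(\mathbf a)=\frac{(k+2)!}{6}\int_{\Delta(\mathbf a)}p^3,\qquad F_k(\mathbf a)-G_k(\mathbf a)=\frac{(k+2)!}{6}\int_{\Delta(\mathbf a)}3pq(p+q). \tag{6}$$
The integrals are iterated integrals $\int_0^{b_k}\cdots\int_0^{b_2}$, hence polynomials in $\mathbf a$. So (6) holds for all real $\mathbf a\in\mathfrak N_k$.

If $a_k=0$, then $G_k(\mathbf a)=0$. If $a_k>0$, then all $b_j$ are positive near $t=0$, and (6) gives $F_k(\mathbf a)\ge G_k(\mathbf a)>0$. Therefore $m_k\ge1$, with equality for $k=1$.

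For monotonicity we argue as in [Div]. If $\mathbf a$ is interior to $\mathfrak N_k$, then $(\mathbf a,s)\in\mathfrak N_{k+1}$ for small $s>0$. Since $u_{k+1}$ has degree 1 on the fibres of $\pi_{k+1}$,
$$(L(\mathbf a)+su_{k+1})^{k+3}=(k+3)\,s\,L(\mathbf a)^{k+2}+O(s^2).$$
So $F_{k+1}(\mathbf a,s)/G_{k+1}(\mathbf a,s)\to F_k(\mathbf a)/G_k(\mathbf a)$ as $s\to0$. Interior points are dense in $\mathfrak N_k$, so $m_{k+1}\ge m_k$.

### 2.4. Bigness

First let $X$ be minimal of general type, with $m_k>c_2/c_1^2$. By continuity and homogeneity, there is an $\mathbf a\in\mathfrak N_k\cap\mathbb Z^k$ with $G_k(\mathbf a)>0$ and $F_k(\mathbf a)/G_k(\mathbf a)>c_2/c_1^2$. Then $L(\mathbf a)^{k+2}>0$.

Suppose that $u_k$ is not big, and let $m\ge k+2$. By (4), every quotient $S^p\Omega\otimes K^q$ in the filtration of $\pi_*L(m\mathbf a)$ has $p+q\ge2$. Lemma 1(b) then gives $H^2(X,\pi_*L(m\mathbf a))=0$. Hence
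$$h^0(X_k,mL(\mathbf a))\ge\chi(X,\pi_*L(m\mathbf a))=\chi(X_k,mL(\mathbf a)).$$
By (5), $L(\mathbf a)$ is big. But $|\mathbf a|u_k\succeq L(\mathbf a)$ by (3), so $u_k$ is big, a contradiction.

It remains to pass from $\widehat X$ to $X$. The morphism $X\to\widehat X$ induces birational maps $\sigma_j:X_j\dashrightarrow\widehat X_j$. Both $\sigma_k$ and $\sigma_{k-1}\circ\pi_k$ are regular outside a subset of $X_k$ of codimension at least 2. Outside such a subset, $d\sigma_{k-1}$ maps $\mathcal O_{X_k}(-1)$ into the subbundle $\sigma_k^*\mathcal O_{\widehat X_k}(-1)$, because it does so isomorphically on a dense open set. Dualizing and extending sections by Hartogs' theorem gives injections
$$H^0(\widehat X_k,\mathcal O_{\widehat X_k}(m))\hookrightarrow H^0(X_k,\mathcal O_{X_k}(m)),\qquad m\ge0 .$$
So bigness passes from $\widehat X_k$ to $X_k$. This proves Theorem A. ∎

**Example.** Formula (6) gives $L(2,1)^4=3(13c_1^2-9c_2)$ and $L(6,2,1)^5=6(1195c_1^2-742c_2)$. These recover the criteria of orders 2 and 3 in [Div].

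## 3. The curvature theorem

In this section $X$ is any compact complex manifold, and $V\subset T_X$ has rank $r\ge2$ and a hermitian metric $\omega^{(0)}$. We regard hermitian forms as quadratic functions on vectors. Following a suggestion of Demailly, Diverio defines
$$\omega^{(j)}=\big(\pi_j^*\omega^{(j-1)}+\varepsilon_j^2\,\theta_j\big)\big|_{V_j},$$
where $\varepsilon_j>0$ and $\theta_j$ is the curvature form of $\mathcal O_{X_j}(1)$ for the metric induced by $\omega^{(j-1)}$.

His Theorem 1.1 says that these are metrics whose curvature, as the $\varepsilon_j$ tend to 0, asymptotically depends only on the curvature $\Theta(V)$ and on the universal structure of the tower. He works in rescaled frames and takes each $\varepsilon_j$ small after the previous ones have been chosen. We put $\varepsilon_0=1$ and require only that the ratios $\tau_j=\varepsilon_j/\varepsilon_{j-1}$ be small.

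Define the *split tower* by $(Y_0,W_0)=(X,V)$ and
$$Y_j=P(W_{j-1}),\qquad W_j=T_{Y_j/Y_{j-1}}\oplus\mathcal O_{Y_j}(-1).$$
Here $W_j$ carries the orthogonal sum of the Fubini–Study and tautological metrics induced by $W_{j-1}$.

**Theorem B.** *If $\tau=(\tau_1,\dots,\tau_k)$ is small enough, then $\omega^{(1)},\dots,\omega^{(k)}$ are smooth hermitian metrics. There are $C^\infty$ identifications $(X_k,V_k)\cong(Y_k,W_k)$ over $X$, depending on $\tau$, under which*
$$\Theta(V_k)=\Theta(W_k)+O(|\tau|),\qquad\Theta(\mathcal O_{X_k}(1))=\Theta(\mathcal O_{Y_k}(1))+O(|\tau|)$$
*uniformly. At a point $y\in Y_k$ over $x\in X$, the limits depend only on $\Theta(V)_x$ and on the position of $y$ in the fibre.*

The proof puts the two towers in one family. An analogous deformation is known for Green–Griffiths jet spaces [Dem11, Cad].

*Proof.* **The family.** For $\tau\in\mathbb C^k$, start with $(Y_0^\tau,W_0^\tau)=(X,V)$, the inclusion $\rho_0:V\to T_X$, and $g_0=\omega^{(0)}$. Define $\pi_j:Y_j^\tau=P(W_{j-1}^\tau)\to Y_{j-1}^\tau$ and
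$$W_j^\tau=\{(\xi,v)\in T_{Y_j^\tau}\oplus\mathcal O_{Y_j^\tau}(-1):\ d\pi_j(\xi)=\tau_j\,\rho_{j-1}(v)\},$$
$$\rho_j(\xi,v)=\xi,\qquad g_j(\xi,v)=\theta_j^\tau(\xi)+g_{j-1}(v).$$
Here $\theta_j^\tau$ is the curvature form of $\mathcal O_{Y_j^\tau}(1)$ induced by $g_{j-1}$, defined whenever $g_{j-1}$ is a metric.

Since $d\pi_j$ is surjective, $W_j^\tau$ has rank $r$ for every $\tau$. So the pairs $(Y_j^\tau,W_j^\tau)$ form a holomorphic family of compact manifolds with vector bundles. At $\tau=0$ we get the split tower with its metrics. By compactness and induction on $j$, each $g_j$ is a metric for small $\tau$ and depends smoothly on $\tau$.

Over a small ball in $\mathbb C^k$, trivialize the families of bundles $W_j^\tau$ smoothly, one after another. Each trivialization induces one of the next family $Y_{j+1}^\tau$. The curvatures are smooth in $\tau$, so they differ from their values at $\tau=0$ by $O(|\tau|)$.

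**Identification with Diverio's metrics.** Let $\tau_j=\varepsilon_j/\varepsilon_{j-1}$. We claim that
$$(Y_j^\tau,W_j^\tau,g_j,\rho_j)\cong(X_j,V_j,\omega^{(j)},\varepsilon_j\cdot\text{inclusion}).$$
This holds for $j=0$. If it holds for $j-1$, then $Y_j^\tau=X_j$, and $\xi\mapsto(\varepsilon_j\xi,d\pi_j\xi)$ is an isomorphism $V_j\to W_j^\tau$. It pulls $\rho_j$ back to $\varepsilon_j\xi$, and $g_j$ back to $\varepsilon_j^2\theta_j(\xi)+\omega^{(j-1)}(d\pi_j\xi)=\omega^{(j)}(\xi)$. This proves the claim.

**The limit.** On $Y_j$ put $\ell=\mathcal O_{Y_j}(-1)$ and $Q=\pi_j^*W_{j-1}/\ell$. Then $W_j=(\ell^*\otimes Q)\oplus\ell$ as hermitian holomorphic bundles. Let $\beta$ be the second fundamental form of $\ell\subset\pi_j^*W_{j-1}$. The standard formulas for subbundles and quotients [DemB, V.14] give
$$\Theta(\ell)=\Theta(W_{j-1})|_\ell+\beta^*\wedge\beta,\qquad\Theta(Q)=\Theta(W_{j-1})|_{\ell^\perp}+\beta\wedge\beta^*,$$
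where the restrictions denote diagonal blocks. Also
$$\Theta(W_j)=\big(\Theta(Q)-\Theta(\ell)\,\mathrm{Id}\big)\oplus\Theta(\ell).$$

The Chern connection of $W_{j-1}$ splits $T_{Y_j}=\pi_j^*T_{Y_{j-1}}\oplus\operatorname{Hom}(\ell,Q)$, and $\beta$ is the second projection. Indeed, in a holomorphic frame $(e_\lambda)$ normal at the base point, $\nabla(e_r+\sum_{\lambda<r}z_\lambda e_\lambda)=\sum_{\lambda<r}dz_\lambda\otimes e_\lambda$ over that point.

Thus each step is a universal pointwise affine operation on the curvature, determined by the chosen line $\ell$. The last assertion follows by induction. ∎

**Remark.** A condition on the ratios is necessary. Let $v\in V_1$ be a unit vector tangent to a fibre of $\pi_1$. That fibre has holomorphic sectional curvature $2/\varepsilon_1^2$, and curvature decreases in subbundles. So the horizontal lift $\eta$ of $v$ at $[v]\in X_2$ satisfies $\omega^{(2)}(\eta)\le1-2\varepsilon_2^2/\varepsilon_1^2$.

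## 4. Two complements

Neither result in this section is used above.

**Proposition C.** $m_\infty\le 9/5$.

*Proof.* Let $k\ge2$. In (6), fix $t_3,\dots,t_k$ and integrate over $t=t_2\in[0,b]$, where $b=b_2$. We have $p=3(b-t)+5c$, where
$$5c=a_1-2\sum_{l\ge2}a_l+\sum_{l\ge3}(2l-1)t_l\ \ge\ 5\sum_{l\ge3}t_l .$$
Thus $c\ge0$ and $q\le c+t$. Therefore
$$\int_0^b p^3\,dt=b\left(125c^3+\tfrac{225}{2}c^2b+45cb^2+\tfrac{27}{4}b^3\right),$$
$$\int_0^b 3pq(p+q)\,dt\le b\left(90c^3+102c^2b+32cb^2+3b^3\right).$$
It follows that
$$\int_0^b\left(\tfrac45p^3-3pq(p+q)\right)dt\ \ge\ b\left(c^3+c(3c-2b)^2+\tfrac{12}{5}b^3\right)\ge0 .$$
By (6), $F_k-G_k\le\frac45G_k$ on $\mathfrak N_k$. ∎

Diverio observed that $m_\infty>11$ would let (II) cover all smooth surfaces of degree $d\ge5$ in $\mathbb P^3$. For these surfaces $c_2/c_1^2=(d^2-4d+6)/(d-4)^2$, which is at least $11/6$ when $5\le d\le10$. So (II) covers none of the degrees from 5 to 10.

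**Proposition D.** *Alternative (I) also holds.*

This is the argument of [GG] and [Dem11], with Lemma 1 in place of Bogomolov's theorem. Let $E_{k,m}$ be the bundle of polynomials of weighted degree $m$ in the derivatives $f',\dots,f^{(k)}$ of a germ $f:(\mathbb C,0)\to X$. We use three published facts.

* The bundle $E_{k,m}$ has a filtration with quotients $S^{l_1}\Omega\otimes\dots\otimes S^{l_k}\Omega$, where $\sum jl_j=m$, and
$$\chi(E_{k,m})=\frac{\alpha_kc_1^2-\beta_kc_2}{(k!)^2(2k+1)!}\,m^{2k+1}+O(m^{2k}),$$
with $\alpha_k=\sum_{1\le i\le j\le k}\frac1{ij}$ and $\beta_k=\sum_{j=1}^k\frac1{j^2}$ [GG].
* The direct image $\pi_*(mu_k)$ is the subbundle of those $R\in E_{k,m}$ with $R(f\circ\varphi)=\varphi'(0)^mR(f)$ for all reparametrizations $\varphi$ of $(\mathbb C,0)$ [Dem97, Theorem 6.8].
* A minimal surface of general type satisfies Noether's inequality $c_2\le5c_1^2+36$ [BHPV, VII.3]. Hence $c_2\le41c_1^2$.

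*Proof.* Since $\alpha_k\to\infty$ and $\beta_k<2$, we can fix $k$ with $\alpha_k>41\beta_k$. By §2.4 we may assume that $X$ is minimal. Suppose that $u_k$ is not big.

By the Clebsch–Gordan formula, $E_{k,m}$ is filtered by bundles $S^p\Omega\otimes K^q$ with $p,q\ge0$ and $p+2q\ge m/k$. So Lemma 1(b) gives $H^2(E_{k,m}\otimes K^{-1})=0$ for large $m$. The twist by $K^{-1}$ changes $\chi$ by $O(m^{2k})$, so $E_{k,m}\otimes K^{-1}$ has a nonzero section for large $m$.

The group of $k$-jets of reparametrizations is connected and solvable, and it acts on $\bigoplus_{n\le m}H^0(E_{k,n}\otimes K^{-1})$. By the Lie–Kolchin theorem it has a common eigenvector. This vector is homogeneous of some degree $n$ and is fixed by the unipotent subgroup $\{\varphi'(0)=1\}$. It is therefore a nonzero section of $nu_k-K$. By Lemma 1(a), $u_k$ is big, a contradiction. ∎
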